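# Dispersion of the flat bands of strongly interacting bosons in the Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mean-field theory the Bose-Hubbard Mott insulator on the Lieb lattice has perfectly flat particle and hole bands, each crossed by a Dirac cone. We determine what happens to these bands in the full model, using the strong-coupling expansion. At every integer filling they stay flat through ninth order in $J/U$ and disperse at tenth order. We obtain the dispersion in closed form and prove that its amplitude never vanishes. At unit filling the leading widths are $9.15\times10^{6}J^{10}/U^{9}$ for particles and $6.18\times10^{6}J^{10}/U^{9}$ for holes. The Dirac cones are gapped already at second order. In the superfluid we reduce the Gutzwiller eigenproblem to one scalar equation. It shows that the reported line of simultaneous pure phase and pure amplitude oscillations is only approximate near its starting point. We also find that the hub and rim densities differ inside the Mott lobe.

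## I. Introduction

A flat band arises when the paths that lead a particle out of a finite region interfere destructively [1]. The Lieb lattice is a standard example, and it has been loaded with ultracold bosons [2]. An excitation of a Mott insulator, however, is dressed by virtual particle-hole pairs, which open additional paths. The single-particle argument does not say whether these paths cancel as well.

Grygiel and Patucha [3] computed the spectrum of the Bose-Hubbard (BH) model on this lattice with the time-dependent Gutzwiller method [4]. In the Mott insulator (MI) they found particle and hole triplets, each with a flat band and a threefold degeneracy at the $M$ point. In the superfluid (SF) they reported a line of parameters on which one mode is a pure phase oscillation on the hub sites and a pure amplitude oscillation on the rim sites. They also proposed the hub-rim density difference as a test for hole superfluidity. Their method omits all correlations between sites.

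Such correlations are included in strong-coupling expansions. Third-order results exist for general hopping matrices [5,6], and series have been obtained for the square [7], kagome [8] and dice [9] lattices. The work closest to ours is that of Powalski *et al.* [10] on the kagome transverse-field Ising model. They found a band that starts to disperse at eighth order, explained the delay by the cancellation of processes without loops, and gave a geometric criterion for the order at which the cancellation can fail. The mechanism used below is theirs. Geometry alone does not decide whether the first allowed term is nonzero. To our knowledge, this term has not been determined for the BH model on the Lieb lattice.

Here we determine it for all fillings and for both particles and holes. We show that a single process on one plaquette is responsible, and we evaluate that process analytically. We then re-examine the Dirac point, the superfluid modes and the density test of Ref. [3].

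Section II defines the model and the expansion. The spectra are derived in Sec. III and summarized in Sec. IV. The Appendix evaluates the tenth-order amplitude.

## II. Bose-Hubbard model in the Lieb lattice

### A. Hamiltonian

We set $U=\hbar=1$ and take a unit lattice constant. The Hamiltonian is

$$
\hat H=-J\sum_{ij}T_{ij}\hat b_i^\dagger \hat b_j+\sum_i\Big[\tfrac12\hat n_i(\hat n_i-1)-\mu\hat n_i\Big], \tag{1}
$$

where $T$ is the adjacency matrix. Hub sites $A$ have four neighbors and rim sites $B,C$ have two. We denote the projectors on hub and rim sites by $P_A$ and $P_R$, and write $Z=4P_A+2P_R$.

With $c_{x,y}=\cos(k_{x,y}/2)$, the Bloch matrix has the elements $T_{AB}=2c_y$ and $T_{AC}=2c_x$. Its eigenvalues are $0$ and $\pm\gamma_{\mathbf k}$, where $\gamma_{\mathbf k}=2(c_x^2+c_y^2)^{1/2}$. The zero mode is

$$
d_{\mathbf k}=(0,\,c_x,\,-c_y)/(c_x^2+c_y^2)^{1/2}. \tag{2}
$$

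We also need the matrix $K$ that joins two rim sites across the corner of a plaquette. Its only Bloch elements are $K_{BC}=K_{CB}=4c_xc_y$.

We work on a torus of $L\times L$ cells with even $L\ge6$. The series coefficients given below are independent of $L$. Remainders refer to $J\to0$ at fixed $L$. We do not prove a bound on them that is uniform in $L$.

In the MI with filling $n\ge1$, the bare particle and hole energies are $p=n-\mu>0$ and $h=1-p>0$. To treat both together we define

$$
\nu=\begin{cases}n&\text{particles,}\\-n-1&\text{holes,}\end{cases}\qquad(\alpha,\beta,\alpha',\beta')=(|\nu+1|,|\nu|,|\nu+2|,|\nu-1|). \tag{3}
$$

All derivations are written for particles. Exchanging $\hat b\leftrightarrow\hat b^\dagger$ and $p\leftrightarrow h$ gives those for holes.

### B. Cumulant expansion

Consider the zero-temperature Green's function

$$
G_{ij}(\omega)=\int d\tau\,e^{\omega\tau}\langle\mathcal T\hat b_i(\tau)\hat b_j^\dagger(0)\rangle ,
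$$

continued from imaginary $\omega$. At $J=0$ it is local and equals $g(\omega)=\alpha/(p-\omega)+\beta/(h+\omega)$.

We use the standard cumulant expansion [11]. The coefficient of $J^N$ is a sum over connected diagrams with $N$ directed lines. Each line is a hop whose time is integrated over. Each vertex is a single-site cumulant with equally many creation and annihilation legs.

The value of a diagram is independent of the lattice. It is multiplied by the number of *free embeddings*, that is, maps of vertices to sites that send lines to bonds. Different vertices may occupy the same site.

Let $\Pi$ be the sum of the irreducible diagrams, in which the external legs cannot be separated by cutting one line. Then

$$
G^{-1}=\Pi^{-1}-JT,\qquad \Pi=g+O(J^2). \tag{4}
$$

Keeping only $\Pi=g$ gives the Gutzwiller spectrum of the MI.

Individual diagrams are singular at $\omega=p$, but $G^{-1}$ is not. To see this, note that $G$ involves only three sectors of fixed particle number, each of finite dimension. Analytic perturbation theory gives

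$$
G=W'(H_{\rm eff}-\omega)^{-1}W+G_{\rm reg}.
$$

Here $H_{\rm eff}$ describes the one-particle levels, and $H_{\rm eff},W,W',G_{\rm reg}$ are analytic near $(\omega,J)=(p,0)$. At $J=0$ we have $H_{\rm eff}=p$ and $W=W'=\sqrt\alpha$. Hence

$$
G^{-1}=\big[W+(H_{\rm eff}-\omega)W'^{-1}G_{\rm reg}\big]^{-1}(H_{\rm eff}-\omega)W'^{-1} \tag{5}
$$

is analytic there, and $\det G^{-1}$ vanishes precisely at the particle energies.

## III. Excitation spectra

Our main result concerns the middle band of each MI triplet. **For every $n\ge1$, for particles and for holes,**

$$
\varepsilon_2(\mathbf k)=\varepsilon_0(J)+8D\,J^{10}\,\frac{c_x^2c_y^2}{c_x^2+c_y^2}+O(J^{12}),\qquad D>0. \tag{6}
$$

The energy $\varepsilon_0$ is independent of $\mathbf k$, and the fraction is defined to be zero at $M$. The constant $D$ depends only on $\nu$ and is given by the integral of a rational function, Eq. (A9). At unit filling,

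$$
D_{\rm particle}=\frac{53\,351\,940\,583}{23\,328}\approx2.287\times10^6,\qquad D_{\rm hole}=\frac{1\,125\,867\,520}{729}\approx1.544\times10^6 . \tag{7}
$$

To this order the band is highest at $\Gamma$ and lowest along the zone boundary, and its width is $4DJ^{10}$. Sections III A and III B derive Eq. (6).

### A. Processes without loops

Let $\mathcal A$ be the linear span of the matrices $P_AT^r$ and $P_RT^r$ with $r\ge0$. It is an algebra, because $P_AT=TP_R$. Since $Td_{\mathbf k}=P_Ad_{\mathbf k}=0$, each element of $\mathcal A$ has $d_{\mathbf k}$ as a left and right eigenvector, with an eigenvalue independent of $\mathbf k$. Terms in $\mathcal A$ therefore cannot make the band disperse.

The universal cover of the lattice is the tree whose coordination numbers alternate between 4 and 2. Call an embedding *liftable* if it is the projection of an embedding into this tree. The lift is unique once the preimage of $j$ is fixed.

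By the symmetry of the tree, the number of embeddings into it depends only on the type of $j$ and on the distance $r$ between the external vertices. The liftable embeddings thus contribute a linear combination of $T_rP_A$ and $T_rP_R$, where $T_r$ counts non-backtracking walks of length $r$. These matrices obey

$$
T_0=1,\quad T_1=T,\quad T_2=T^2-Z,\quad T_{r+1}=TT_r-(Z-1)T_{r-1}\quad(r\ge2).
$$

They all belong to $\mathcal A$. Liftable embeddings therefore preserve the flat band at every order.

### B. Plaquette processes

The bonds used by a non-liftable embedding contain a cycle. A plaquette has eight bonds and every other cycle has at least twelve. For $N\le10$ the embedding therefore covers a plaquette.

Particle conservation implies that an odd number of lines ends on $i$ and on $j$ if $i\neq j$. An even number ends on every other site, and on all sites if $i=j$. Removing one line from each plaquette bond preserves these parities and leaves $N-8$ lines. The possibilities are as follows.

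- For $N=8$, we must have $i=j$.
- For $N=9$, the sites $i$ and $j$ are neighbors.
- For $N=10$, either $i=j$ or the two remaining lines form a path $i$–$m$–$j$.

In the last case both lines must lie on the plaquette. Otherwise one of them is a bridge between $i$ and $j$, and the diagram is reducible.

By lattice symmetry, the local terms are combinations of $P_A$ and $P_R$. The nearest-neighbor terms are combinations of $P_AT$ and $P_RT$. The terms joining two hubs are proportional to $T_2P_A$. All of these lie in $\mathcal A$.

One process remains. Its ends $i,j$ are rim sites at a corner $m$ of the plaquette. The bonds $im$ and $mj$ are used twice, and the other six bonds once. Each corner pair belongs to exactly one plaquette, so

$$
\Pi=\Pi_{\mathcal A}+J^{10}\pi(\omega)K+O(J^{11}), \tag{8}
$$

where the coefficients of $\Pi_{\mathcal A}$ lie in $\mathcal A$. The Appendix shows that $\pi(\omega)$ has a double pole,

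$$
\lim_{\omega\to p}(p-\omega)^2\pi(\omega)=\alpha D,\qquad D>0 .
$$

Inverting Eq. (8) order by order gives

$$
G^{-1}=\Sigma_{\mathcal A}-J^{10}g^{-2}\pi K+O(J^{11}),\qquad g^{-2}\pi\big|_{\omega=p}=D/\alpha . \tag{9}
$$

The coefficients of $\Sigma_{\mathcal A}$ lie in $\mathcal A$, and by Eq. (5) they are analytic at $\omega=p$. The eigenvalue $\sigma(\omega,J)$ of $\Sigma_{\mathcal A}$ on $d_{\mathbf k}$ is independent of $\mathbf k$. It has a simple zero $\varepsilon_0(J)=p+O(J^2)$, with slope $-1/\alpha+O(J^2)$.

Let $\mathbf k\ne M$ and $\omega=p+O(J^2)$. The block of $G^{-1}$ orthogonal to $d_{\mathbf k}$ then has eigenvalues $\pm J\gamma_{\mathbf k}+O(J^2)$. Its coupling to $d_{\mathbf k}$ is $O(J^{10})$, so eliminating it changes the diagonal element only by $O(J^{19})$. The zero of $\det G^{-1}$ lies at

$$
\varepsilon_2=\varepsilon_0-DJ^{10}\,d_{\mathbf k}^{\mathsf T}Kd_{\mathbf k}+O(J^{11}),\qquad d_{\mathbf k}^{\mathsf T}Kd_{\mathbf k}=-\frac{8c_x^2c_y^2}{c_x^2+c_y^2}.
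$$

At $M$ both $T$ and $K$ vanish. The two mirror reflections through a hub decouple the three sublattices there, and a fourfold rotation makes the two rim states exactly degenerate. Their energy is $\varepsilon_0+O(J^{11})$.

Finally, changing the sign of $\hat b$ on the hubs reverses $J$ and maps the middle band to itself. Its energy is even in $J$, so the remainder is $O(J^{12})$. This establishes Eq. (6).

### C. Gap at the Dirac point

In contrast to the flat band, the threefold degeneracy is lost at low order. At second order, each bond attached to the extra particle changes the energy by $(2\alpha\beta-\alpha'\beta/2)J^2$, and each two-step path has amplitude $-\alpha\beta J^2$. Thus

$$
H_{\rm eff}=p-\alpha JT+J^2\big[\tfrac12\nu(5\nu+4)Z-\alpha\beta T^2\big]+O(J^3). \tag{10}
$$

These coefficients are those of Freericks and Monien [5]. What matters here is that $Z$ differs between the sublattices. At $M$ the hub state lies above the rim doublet by $\nu(5\nu+4)J^2+O(J^4)$, that is,

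$$
\Delta_{\rm particle}\simeq n(5n+4)J^2,\qquad\Delta_{\rm hole}\simeq(n+1)(5n+1)J^2 . \tag{11}
$$

The top band detaches, and the middle band remains in contact with the lowest one. In Ref. [3] such a splitting appears only in the SF.

For $n=1$ and $J=0.055$, the value used in Ref. [3], the leading terms give gaps of $0.027U$ and $0.036U$. The corresponding flat-band widths are about $2\times10^{-6}U$. These figures are indicative, since higher orders need not be negligible at this $J$.

### D. Phase and amplitude oscillations

This subsection works within the Gutzwiller approximation. We use its linear-response form, familiar from the random phase approximation [12].

In the SF each site is in the ground state $|0\rangle$ of

$$
\hat H_X=\tfrac12\hat n(\hat n-1)-\mu\hat n-\eta_X(\hat b+\hat b^\dagger),\qquad\eta_A=4J\psi_B,\quad\eta_B=\eta_C=2J\psi_A ,
$$

where $\psi_X=\langle\hat b\rangle_X$. Let $\Delta_l^X$ be the excitation energies of $\hat H_X$, and define $r_l=\langle l|\hat b^\dagger+\hat b|0\rangle$ and $s_l=\langle l|\hat b^\dagger-\hat b|0\rangle$.

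Write $\xi=(R,I)$ for the amplitude and phase components of the oscillation, as in Ref. [3]. First-order time-dependent perturbation theory gives the response of $\xi$ to the field of the neighbors:

$$
\chi_X(\omega)=\sum_{l\ge1}\frac1{(\Delta_l^X)^2-\omega^2}\begin{pmatrix}\Delta_l^Xr_l^2&\omega r_ls_l\\ \omega r_ls_l&\Delta_l^Xs_l^2\end{pmatrix}. \tag{12}
$$

The rim pattern $d_{\mathbf k}$ neither exerts nor feels a field. The flat bands therefore lie exactly at $\omega=\Delta_l^B$, with $\xi\propto(r_l,s_l)$.

The orthogonal rim pattern couples to the hubs through $\xi_A=J\gamma_{\mathbf k}\chi_A\xi_B$ and $\xi_B=J\gamma_{\mathbf k}\chi_B\xi_A$. Away from the poles of $\chi_X$, all dispersive bands solve

$$
1-J^2\gamma_{\mathbf k}^2\operatorname{tr}(\chi_A\chi_B)+J^4\gamma_{\mathbf k}^4\det\chi_A\det\chi_B=0 . \tag{13}
$$

This equation is quadratic in $\gamma_{\mathbf k}^2$ and requires no cutoff on the occupation number.

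A mode with pure phase on the hubs and pure amplitude on the rims has $\xi_A=(0,I)$ and $\xi_B=(R,0)$. It exists if and only if

$$
\chi_A^{RR}=0,\qquad\chi_B^{II}=0,\qquad J^2\gamma_{\mathbf k}^2\chi_A^{RI}\chi_B^{RI}=1 . \tag{14}
$$

At fixed $\mathbf k$ these are three conditions on $(\omega,\mu,J)$. On the critical line the first two coincide, since both susceptibilities equal $[g(\omega)+g(-\omega)]/2$. We now show that they separate inside the SF.

Take $n=1$ and $\mathbf k=0$. The line reported in Ref. [3] starts where the third particle band crosses the first hole band on the critical line $2\sqrt2Jg(0)=1$. There $g(-\omega)=-g(\omega)=g(0)$, which gives

$$
\omega=\frac{\mu^2+2\mu-1}{1+\mu},\qquad\omega^2=\frac{\mu(1-\mu^2)}{2-\mu}.
$$

The relevant root is $\mu_*\approx0.7003$, $\omega_*\approx0.5240$.

Let $\Gamma(\omega_1,\omega_2;\omega_3,\omega_4)$ be the four-leg atomic cumulant, with $\omega_1+\omega_2=\omega_3+\omega_4$. Expanding in $\eta$ gives

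$$
\chi^{RR,II}=\tfrac12[g(\omega)+g(-\omega)]+\eta^2(\mathcal N\pm\mathcal F)+O(\eta^4), \tag{15}
$$

$$
\mathcal N=\tfrac12[\Gamma(\omega,0;\omega,0)+\Gamma(-\omega,0;-\omega,0)],\qquad\mathcal F=\tfrac12\Gamma(0,0;\omega,-\omega).
$$

For $n=1$, the middle state of each time ordering has three bosons or one. With $\ell_{ab}=2/(p-\omega_a)+1/(h+\omega_b)$, the two groups of orderings sum to

$$
\Gamma=\frac{6}{2p+1-\omega_1-\omega_2}\Big(\frac1{p-\omega_1}+\frac1{p-\omega_2}\Big)\Big(\frac1{p-\omega_3}+\frac1{p-\omega_4}\Big)+\Big[\frac{\ell_{24}\ell_{31}-\ell_{13}\ell_{42}}{\omega_1-\omega_3}+(3\leftrightarrow4)\Big], \tag{16}
$$

where coinciding frequencies are taken as limits. At $(\mu_*,\omega_*)$ the three values needed in Eq. (15) are, in order, $-123.6$, $-685.4$ and $381.9$.

Near the critical line $\eta_A\simeq4Jg(0)\eta_B$, so $\eta_A^2/\eta_B^2\to2$. Consequently

$$
\chi_A^{RR}-\chi_B^{II}=\eta_B^2\,[\mathcal N+3\mathcal F+o(1)],\qquad\mathcal N+3\mathcal F\approx168\neq0 . \tag{17}
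$$

Conditions (14) therefore have no solution with a small nonzero order parameter near $(\mu_*,\omega_*)$. By continuity the same holds at small $\mathbf k$. Near this point, the pure-phase and pure-amplitude curves of Ref. [3] coincide only approximately.

### E. Sublattice densities

The Gutzwiller MI has equal densities on all sites. We now compute the actual difference at $n=1$ by the linked-cluster expansion. A single bond transfers no density, by reflection symmetry. The first contribution is of order $J^4$ and comes from three-site chains.

For such a chain, normalize the amplitude of $|111\rangle$ to one. Through third order in $J$, the amplitudes that affect the central density are

$$
|120\rangle,|021\rangle:\ \sqrt2J,\qquad|201\rangle,|102\rangle:\ \sqrt2(J-5J^3),\qquad|030\rangle:\ \tfrac23\sqrt6J^2 .
$$

The states $|300\rangle$ and $|003\rangle$ affect it only at order $J^6$. The central site thus gains $(40+\tfrac{16}3)J^4=\tfrac{136}3J^4$, and each end loses half of this.

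A hub is the center of six chains and an end of four. A rim site is the center of one and an end of six. Therefore

$$
\langle\hat n_A\rangle-\langle\hat n_B\rangle=272\,J^4+O(J^6). \tag{18}
$$

The insulator itself shows the sign that Ref. [3] associates with a particle superfluid. A measurement near the Mott lobe must take this offset into account.

## IV. Summary

We have shown that the flat particle and hole bands of the Lieb-lattice Mott insulator survive all correlations through order $J^9$ and disperse at order $J^{10}$, at every filling. The dispersion, Eq. (6), comes from one virtual process that winds around a plaquette. The mean-field Dirac cones are much less robust and acquire gaps of order $J^2/U$. The same correlations produce a hub-rim density difference of order $J^4$.

In the superfluid, the Gutzwiller flat bands are the excitation energies of a single rim site, and the other bands follow from Eq. (13). Exact coexistence of pure phase and pure amplitude oscillations requires the three conditions (14), which fail next to the starting point of the previously reported line. The fate of the superfluid flat bands beyond mean-field theory remains open.

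## Appendix: The tenth-order amplitude

### 1. Reduction to the pole

The external creation operator acts on $j$ and the external annihilation operator on $i$. The long arc of the plaquette has five interior sites, each carrying a two-leg cumulant.

The sites $i$ and $j$ have four legs each. They must carry four-leg cumulants, because splitting either one makes the diagram reducible. On $m$ we sum over all partitions of the four legs, except the one that pairs the two lines to $i$ with each other and the two lines to $j$ with each other. That partition is also reducible.

Order all times. Each ordering gives a sum of products of energy denominators. A cumulant with legs on both sides of a time interval carries an excitation across it, because the term without one is cancelled by the definition of a cumulant.

A denominator can thus vanish at $\omega=p$ only if a single cumulant spans the interval and carries one particle. All other denominators are at least $1$ at $\omega=p$. Our diagrams stay connected when any one vertex is removed, so that cumulant must have only an external leg on one side.

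Hence $\pi$ has at most a double pole. Its coefficient comes from the orderings in which the external creation is first and the external annihilation is last. The two outer intervals give $\alpha/(p-\omega)^2$. The remaining time integral, taken at $\omega=p$, is $D$.

This integral is independent of $\mu$, so we set $p=0$. The occupations $n+2,\dots,n-2$ then have energies $1,0,0,1,3$. We abbreviate

$$
x=\frac1{1-z},\qquad y=\frac1{1+z},\qquad v=\frac1{2+z},\qquad w=\frac1{3-z}.
$$

All transforms are defined by $\hat f(z)=\int dt\,e^{-zt}f(t)$ in the strip $0<\operatorname{Re}z<1$. The atomic propagator and its transform are

$$
\tilde g(t)=\alpha\theta(t)+\beta e^t\theta(-t),\qquad\hat g=\alpha/z+\beta x .
$$

The long arc contributes the fivefold convolution $\tilde g_5$, with transform $\hat g^5$.

After the external leg is removed, the cumulant on $j$ is

$$
\langle n|\mathcal T\hat b(t_1)\hat b(t_2)\hat b^\dagger(t_3)|n+1\rangle-\sqrt\alpha\,[\tilde g(t_1-t_3)+\tilde g(t_2-t_3)]=\sqrt\alpha\,\phi\big(\min(t_1,t_2)-t_3\big), \tag{A1}
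$$

$$
\phi(s)=(\alpha'e^{-s}-2\alpha)\theta(s)-\beta e^s\theta(-s).
$$

This follows by checking the three positions of $t_3$ relative to $t_1$ and $t_2$. Since $\alpha'+\beta=2\alpha$, the function $\phi$ is continuous and

$$
\hat\phi=-(\beta x+\alpha'y)/z. \tag{A2}
$$

By time reversal, the cumulant on $i$ is $\sqrt\alpha\,\phi(t_3-\max(t_1,t_2))$, where now $t_1,t_2$ are creation times.

As a check, the same vertex gives

$$
\int ds\,\phi(s)\tilde g(-s)=-\tfrac12\nu(5\nu+4),\qquad\alpha\int\frac{dz}{2\pi i}\frac{\hat\phi^2}{z}=n(n+1)(4n+2).
$$

These reproduce the second- and third-order single-bond coefficients of Ref. [5].

### 2. The two orientations

The long arc carries one boson, in either direction. In each integral below, one time is held fixed.

**From $i$ to $j$.** Two bosons then hop $j\to m$ and two hop $m\to i$. Let $a$ be the earlier hop into $m$ and $c$ the later hop out of it. Ordering the two pairs cancels the factor $1/(2!\,2!)$.

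All partitions on $m$ are allowed, so this site carries its full four-operator average. Let $\mathcal S(c-a)$ be that average integrated over the other two hop times. The contribution to $D$ is

$$
\alpha\int\phi(a-t)\,\mathcal S(c-a)\,\phi(t'-c)\,\tilde g_5(t-t')=\alpha\int\frac{dz}{2\pi i}\,\hat g^5\hat\phi^2S ,
$$

where $S$ is the transform of $\mathcal S$. Write $+$ for a creation on $m$ and $-$ for an annihilation, earliest first. The orderings $++--$, $+-+-$, $+--+$, $-++-$, $-+-+$ and $--++$ give

$$
S=\frac{\alpha\alpha'y}{z^2}+\frac{\alpha^2}{z^3}+\frac{2\alpha\beta}{z^2}+\frac{\beta^2}z+\beta\beta'w . \tag{A3}
$$

**From $j$ to $i$.** Let the hops $j\to m$, $m\to j$, $m\to i$ and $i\to m$ occur at times $a_1,a_2,c_1,c_2$. The contribution to $D$ is

$$
\alpha\int\phi\big(\min(a_1,t)-a_2\big)\,\mathcal M\,\phi\big(c_2-\max(c_1,t')\big)\,\tilde g_5(t'-t),
$$

$$
\mathcal M=\langle\mathcal T\hat b^\dagger(a_1)\hat b(a_2)\hat b(c_1)\hat b^\dagger(c_2)\rangle-\tilde g(a_2-a_1)\,\tilde g(c_1-c_2).
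$$

Insert the inverse transform of $\hat g^5$ and integrate by parts in $t$ and $t'$. The result is $\alpha\int\frac{dz}{2\pi i}\,\hat g^5Q/z^2$, with

$$
Q=\int e^{z(c_2-a_2)}\,\zeta(a_1-a_2)\,\zeta(c_2-c_1)\,\mathcal M, \tag{A4}
$$

$$
\zeta(s)=-\int_{-\infty}^sds'\,e^{-zs'}\phi'(s')=\begin{cases}\beta x\,e^{(1-z)s},&s<0,\\ \beta x+\alpha'y\,(1-e^{-(1+z)s}),&s>0.\end{cases}
$$

Each of the pairs $(a_1,a_2)$ and $(c_1,c_2)$ defines a time segment during which it adds a boson to $m$ or removes one. Let $t_a$ be the start of the $a$ segment and $t_c$ the end of the $c$ segment. The factor multiplying $\mathcal M$ is $e^{z(t_c-t_a)}$ times, for each segment of length $\ell$, a sum of terms $f_\sigma e^{-\kappa_\sigma\ell}$:

| $\sigma$ | action on $m$ | $f_\sigma$ | $\kappa_\sigma$ | $E_\sigma$ | $\rho_\sigma$ |
|---|---|---|---|---|---|
| 1 | adds | $\beta x$ | $1$ | $1$ | $\alpha$ |
| 2 | removes | $\beta x+\alpha'y$ | $0$ | $1$ | $\beta$ |
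| 3 | removes | $-\alpha'y$ | $1+z$ | $2+z$ | $\beta$ |

Here $E_\sigma$ is $\kappa_\sigma$ plus the energy of the site, and $\rho_\sigma$ is the squared matrix element.

If the segments are disjoint, $\mathcal M=0$. Otherwise there are three intervals to integrate. Either segment may start first and either may end last, so the two outer intervals give

$$
\Lambda_{\sigma\tau}(\rho,\rho')=\Big(\frac\rho{E_\sigma-z}+\frac{\rho'}{E_\tau}\Big)\Big(\frac\rho{E_\sigma}+\frac{\rho'}{E_\tau-z}\Big).
$$

Including the overlap interval, we find

$$
Q=\sum_{\sigma,\tau}f_\sigma f_\tau\Big[M_{\sigma\tau}-\frac{\rho_\sigma\rho_\tau\Lambda_{\sigma\tau}(1,1)}{E_\sigma+E_\tau-z}\Big], \tag{A5}
$$

$$
M_{\sigma\tau}=\begin{cases}\alpha\alpha'\Lambda_{\sigma\tau}(1,1)/(\kappa_\sigma+\kappa_\tau+1-z),&\text{both add,}\\ \beta\beta'\Lambda_{\sigma\tau}(1,1)/(\kappa_\sigma+\kappa_\tau+3-z),&\text{both remove,}\\ \Lambda_{\sigma\tau}(\rho_\sigma,\rho_\tau)/(\kappa_\sigma+\kappa_\tau-z),&\text{otherwise.}\end{cases}
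$$

Every denominator has a positive real part in the strip, so all these integrals converge absolutely.

Put $\lambda=\nu(\nu+1)=n(n+1)$. Partial fractions bring Eq. (A5) to the form $Q=\beta^2x^2q_1+\alpha'\beta\,xy\,q_2+\alpha'^2y^2q_3$, with

$$
q_1=2\lambda x^3+(\lambda+2)x^2-\frac{\lambda-1}2x+\frac{\lambda+1}2w, \tag{A6}
$$

$$
q_2=2\lambda x^3+(\lambda+2)x^2-\frac{3\nu^2+9\nu+4}4x+\frac{\nu(\nu-1)}2w+\frac{\nu(3-\nu)}4v, \tag{A7}
$$

$$
q_3=-\frac\lambda2x^2+\frac{\nu(\nu-1)}{36}\Big(9w+\frac1{5+z}\Big)+\frac{\nu(8\nu+19)}{36}v-\frac{\nu(\nu+2)}6v^2 . \tag{A8}
$$

Adding the two orientations gives

$$
D=\alpha\int_{1/2-i\infty}^{1/2+i\infty}\frac{dz}{2\pi i}\,\frac{(\alpha/z+\beta x)^5}{z^2}\Big[(\beta x+\alpha'y)^2S+Q\Big]. \tag{A9}
$$

### 3. Positivity

Let $\mathcal P$ be the set of transforms of non-negative measures that converge in the strip. It is closed under sums and products. It contains $1$, $1/z$, $x$, $y$, $v$, $w$ and $1/(5+z)$.

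Since $\tilde g_5>0$ everywhere, $\int\frac{dz}{2\pi i}\hat g^5F>0$ for every nonzero $F\in\mathcal P$. The $S$ term of Eq. (A9) is therefore strictly positive. It remains to show that $Q/z\in\mathcal P$.

Write $F\succeq F'$ when $(F-F')/z\in\mathcal P$. This order is preserved under multiplication by elements of $\mathcal P$. The identities $(x-1)/z=x$, $(1-y)/z=y$ and $(1-2v)/z=v$ give

$$
x\succeq1\succeq y,\qquad1\succeq2v .
$$

From $x^2\succeq x$ we get $q_1\succeq0$. This settles the case $\nu=-2$, where $\alpha'=0$.

In all other cases $\nu\ge1$ or $\nu\le-3$. Using $v\succeq2v^2$,

$$
q_3\succeq-\frac\lambda2x^2+\frac{\nu(5\nu+13)}{36}v\succeq-\frac\lambda2x^2 .
$$

Moreover $\alpha'\le3\beta$, so $3\beta x\succeq\alpha'y$. Hence

$$
Q\succeq\alpha'\beta\,xy\,\big(q_2-\tfrac32\lambda x^2\big).
$$

Finally, $x^3\succeq x^2\succeq x\succeq2v$ gives

$$
q_2-\tfrac32\lambda x^2\succeq\frac{3\nu^2-3\nu+4}4x+\frac{\nu(3-\nu)}4v\succeq\frac{5\nu^2-3\nu+8}4v\succeq0 .
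$$

Thus $Q\succeq0$, and $D>0$ for every filling and both branches.

### 4. Unit filling

For particles ($\nu=1$) we have $\hat g=(2-z)x/z$ and

$$
S=\frac4{z^3}+\frac{10}{z^2}-\frac5z+6y,
$$

$$
Q=4x^5+10x^4+\tfrac{17}2x^3-3x^2-\tfrac{25}8x+\tfrac38w-\tfrac{11}4v-\tfrac92v^2 .
$$

The poles at $z=-1$ have cancelled from $Q$, as they must, because $\zeta$ is regular there. We close the contour to the right, around $z=1$ and $z=3$. The residues at $z=1$ follow from

$$
\frac{(1+u)^5}{(1-u)^7}=1+12u+73u^2+304u^3+985u^4+2668u^5+6321u^6+13504u^7+26577u^8+48940u^9+\dots
$$

with $u=1-z$. Listing the $S$ term first,

$$
D_{\rm particle}=2\Big(\frac{38\,141\,119}{64}+\frac{399\,172\,888}{729}\Big).
$$

For holes ($\nu=-2$) we have $\hat g=(1+z)x/z$ and

$$
S=\frac1{z^3}+\frac4{z^2}+\frac4z+6w,\qquad Q=16x^5+16x^4-2x^3+6x^2w .
$$

The only pole to the left of the contour is $z=0$. The same series with $u=z$ gives

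$$
D_{\rm hole}=\frac{652\,973\,984}{729}+\frac{472\,893\,536}{729}.
$$

These are the values in Eq. (7).
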